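\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\ve}{\boldsymbol{\varepsilon}}

\begin{document}

\title{Stable and co-stable ADHM data\\ from the two sides of a skew diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Ohkawa's formula relating the stable and the
co-stable Nekrasov partition functions of rank $r$ with $2r$ flavors.
We evaluate a subset sum of Ruijsenaars at the boxes of a large skew Young
diagram, and rotate the diagram by $180$ degrees.
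The wall-crossing factor comes from the binomial series.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $M(r,n)$ be the moduli space of stable ADHM data of rank $r$ and instanton
number $n$, and let $\mathcal V$ be its tautological bundle.
The partition function of Nekrasov \cite{Nek} with $2r$ flavors is
\[
Z(\ve,\va,\vm,q)=\sum_{n\ge0}q^n\int_{M(r,n)}
e\Bigl(\bigoplus_{f=1}^{2r}\mathcal V\otimes\frac{e^{m_f}}{\sqrt{t_1t_2}}\Bigr).
\]
Using co-stable data instead amounts to reversing the signs of $\va$ and $\vm$.
Motivated by conjectures of Ito-Maruyoshi-Okuda \cite{IMO}, Ohkawa \cite{O}
showed that this multiplies $Z$ by an explicit power of $1-(-1)^rq$.
We give a new proof of this result, stated below as Theorem \ref{main}, for
every $r$ and with all parameters independent.

The proof in \cite{O} uses Mochizuki's method \cite{M} in the form given by
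Nakajima-Yoshioka \cite{NY3}.
It requires enhanced master spaces, a comparison of obstruction theories, an
integral over Hilbert schemes computed with Macdonald polynomials, and the
solution of a recursion.
This approach is extended to framed quivers in \cite{O2}, \cite{OS}.
Lee-Nekrasov \cite{LN} derive the crossing formula from the pole at infinity
in a multiple contour integral for $Z$.
In rank two, reflection symmetries are also obtained from recursion formulas
for the partition function, see \cite{DM}.
A $K$-theoretic counterpart for adjoint matter is proved in \cite{AKL} with
mixed Hodge modules.

Our only input is the fixed point sum which defines $Z$.
We need no integral representation, no analysis of the poles of $Z$, and no
prior evaluation in rank one.
The theorem is deduced from the fact that
\[
\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=n}}\ \prod_{i\in I,\ j\notin I}
\frac{(x_i-x_j+\e_1)(x_i-x_j+\e_2)}{(x_i-x_j)(x_i-x_j+\e_1+\e_2)}
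\]
is an even function of $(x_1,\dots,x_N)$.
This is the rational case of an identity of Ruijsenaars
\cite[Theorem A.2]{R}, and we include its short proof.

The argument closest to ours is that of Halln\"as-Langmann-Noumi-Rosengren
\cite{HLNR}.
They specialize the same identity at arithmetic progressions, in the manner of
Kajihara-Noumi \cite{KN}, and continue analytically.
This proves a hypergeometric transformation of Langer-Schlosser-Warnaar
\cite{LSW}, which Ohkawa-Shiraishi \cite{OS} interpret as wall-crossing for
handsaw quiver varieties.
We borrow this strategy.
Our last step, in which a parameter goes to infinity, is parallel to an
argument of Noumi reproduced in \cite[\S1.3]{OS}.
Evaluation of symmetric rational functions at the boxes of a diagram is
familiar from shuffle algebras \cite{FHHSY}, \cite{Neg}.
What we add is the observation that the two boundaries of a single skew diagram
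produce the stable and the co-stable sums, and that its vertices supply the
framing parameters and the masses, subject to just one linear relation.

Notation and an outline are given in \S\ref{sec:nota}, and the theorem is
stated in \S\ref{sec:fram}.
It is put into a more symmetric form in \S\ref{sec:redu}.
We prove the identity of Ruijsenaars in \S\ref{sec:subs}, evaluate it on skew
diagrams in \S\ref{sec:skew}, and finish in \S\ref{sec:wall}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and outline of the proof}
\label{sec:nota}

\subsection{Characters}
\label{subsec:char}
We write $K=\mathbb Q(\e_1,\e_2)$, $\e_+=\e_1+\e_2$, $t_i=e^{\e_i}$ and
\[
\Lambda=(1-t_1)(1-t_2).
\]
A \emph{character} is a finite sum $X=\sum_w n_we^w$ with $n_w\in\Z$, where the
\emph{weights} $w$ are linear forms in $\e_1,\e_2$ and other variables.
Its dual is $X^\vee=\sum n_we^{-w}$, and its rank is $\sum n_w$.
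If $n_0\ge0$, we put
\[
\Eu(X)=\prod_w w^{n_w}\qquad(0^0=1).
\]
Thus $\Eu$ takes sums to products.
It commutes with any linear substitution of the variables which sends no weight
of negative multiplicity to $0$.
If $X$ has rank $0$ and does not involve the variable $z$, then
\begin{equation}\label{rank0}
\lim_{z\to\infty}\Eu(e^{\pm z}X)=1.
\end{equation}

\subsection{Boxes}
We identify a unit box of the plane with its south-west vertex
$p=(i,j)\in\Z^2$, and put
\[
x(p)=-i\e_1-j\e_2 .
\]
We order $\Z^2$ componentwise.
A subset $I$ of $D\subset\Z^2$ is a \emph{lower subset} of $D$ if $p\in I$,
$p'\in D$ and $p'\le p$ imply $p'\in I$.
A Young diagram is a finite lower subset of $\Z_{\ge0}^2$.

\subsection{Outline}
In the subset sum of the introduction we take one variable $x(p)$ for each box
$p$ of a large skew diagram $D$.
Only the lower subsets of $D$ contribute.
They are tuples of Young diagrams placed at the south-west corners of $D$, and
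their contributions are the terms of a Nekrasov sum.
Evenness says that the rotated diagram $-D$ gives the same value.
As $D$ varies, this proves the formula on the hyperplane where the exponent of
the wall-crossing factor is zero.
A limit carries it to infinitely many parallel hyperplanes, so it holds
everywhere.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Framed sheaves and partition functions}
\label{sec:fram}

\subsection{Torus fixed points}
The space $M(r,n)$ parametrizes framed sheaves on $\mathbb P^2$.
It carries a torus action with equivariant parameters $\ve=(\e_1,\e_2)$ and
$\va=(a_1,\dots,a_r)$.
We use the standard description of the fixed points
\cite[Proposition 2.9, Theorem 2.11 and its proof]{NY1}.
They are indexed by $r$-tuples $\vec Y=(Y_1,\dots,Y_r)$ of Young diagrams with
$|\vec Y|=\sum|Y_k|=n$.
With $A=\sum_k e^{a_k}$, the fibers of $\mathcal V$ and of the tangent bundle
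at $\vec Y$ have characters
\begin{equation}\label{VT}
V=\sum_{k=1}^r\sum_{p\in Y_k}e^{a_k+x(p)},\qquad
T_{\vec Y}=VA^\vee+t_1t_2AV^\vee-\Lambda VV^\vee ,
\end{equation}
and the weight $0$ does not occur in $T_{\vec Y}$.
It does not occur in $t_1t_2AV^\vee$ either, since there the coefficient of
$\e_1$ in every weight is positive. Hence
\begin{equation}\label{nozero}
\text{the weight $0$ has multiplicity $0$ in }VA^\vee-\Lambda VV^\vee .
\end{equation}

\subsection{Main result}
Let $\vm=(m_1,\dots,m_{2r})$.
The integrals in $Z=\sum\alpha_nq^n$ are defined by localization, so that
\begin{equation}\label{alpha}
\alpha_n=\alpha_n(\ve,\va,\vm)=\sum_{|\vec Y|=n}
\frac{\Eu\bigl(V\sum_{f=1}^{2r}e^{m_f-\e_+/2}\bigr)}{\Eu(T_{\vec Y})}.
\end{equation}
As in \cite{O}, let $\beta_n=\alpha_n(\ve,-\va,-\vm)$.

\begin{thm}[{\cite[Theorem 3.6]{O}}]\label{main}
Let $u_r=\dfrac{\e_+\bigl(2\sum_{k=1}^ra_k+\sum_{f=1}^{2r}m_f\bigr)}{\e_1\e_2}$.
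For all $r\ge1$ and $n\ge0$,
\[
\beta_n-\alpha_n=\sum_{k=1}^n(-1)^{k(r+1)}\binom{u_r}{k}\alpha_{n-k}.
\]
Equivalently,
$Z(\ve,-\va,-\vm,q)=(1-(-1)^rq)^{u_r}Z(\ve,\va,\vm,q)$.
\end{thm}

Each $\alpha_n$ is homogeneous of degree $0$, so the left side of the last
equation is also $Z(-\ve,\va,\vm,q)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to a transformation formula}
\label{sec:redu}

We replace $t_1t_2A$ in \eqref{VT} by an independent character $B$.
For $r,s\ge1$, take variables $\va=(a_1,\dots,a_r)$, $\vb=(b_1,\dots,b_s)$ and
$\vc=(c_1,\dots,c_{r+s})$, and put
\[
B=\sum_le^{b_l},\qquad C=\sum_fe^{c_f},\qquad
\delta=\sum_ka_k+\sum_lb_l-\sum_fc_f .
\]
With $V$ as in \eqref{VT}, define
\begin{equation}\label{F}
E_{\vec Y}=V(C-A-B)^\vee+\Lambda VV^\vee,\qquad
F_n(\va;\vb;\vc)=\sum_{|\vec Y|=n}\Eu(E_{\vec Y}),
\end{equation}
and $F=\sum_{n\ge0}F_nq^n$.
By \eqref{nozero}, each $\Eu(E_{\vec Y})$ is well defined.
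It is a \emph{polynomial} in $\vc$ with coefficients in $K(\va,\vb)$.

\begin{thm}\label{trans}
For all $r,s\ge1$,
\begin{equation}\label{transeq}
F(-\vb;-\va;-\vc)=(1-q)^{\e_+\delta/(\e_1\e_2)}F(\va;\vb;\vc).
\end{equation}
\end{thm}

The left side is a sum over $s$-tuples of Young diagrams, and the right side
over $r$-tuples.
The next lemma shows that Theorem \ref{main} is a special case.

\begin{lem}\label{special}
If $s=r$, $b_k=a_k+\e_+$ and $c_f=\e_+/2-m_f$, then
\[
F_n(\va;\vb;\vc)=(-1)^{rn}\alpha_n,\quad
F_n(-\vb;-\va;-\vc)=(-1)^{rn}\beta_n,\quad
\frac{\e_+\delta}{\e_1\e_2}=u_r .
\]
\end{lem}

\begin{proof}
Now $B=t_1t_2A$, so $E_{\vec Y}=VC^\vee-T_{\vec Y}+BV^\vee-VB^\vee$.
The $rn$ weights of $BV^\vee$ are non-zero and opposite to those of $VB^\vee$.
This gives the first equality.
The function $F_n$ is unchanged when the same quantity is added to all its
arguments.
Adding $\e_+$ turns $-b_k$, $-a_k$, $-c_f$ into $-a_k$, $-a_k+\e_+$,
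$\e_+/2+m_f$, so the second equality follows from the first.
Finally $\delta=2\sum a_k+\sum m_f$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subset sums}
\label{sec:subs}

We put
\[
S(x)=\frac{(x+\e_1)(x+\e_2)}{x(x+\e_+)}=\Eu(-\Lambda e^x),
\]
and note that $S(-x-\e_+)=S(x)$. For $n\in\Z$ let
\[
R_n(x_1,\dots,x_N)=\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=n}}\
\prod_{i\in I,\ j\notin I}S(x_i-x_j).
\]
This is a symmetric function, and depends only on the differences $x_i-x_j$.

\begin{lem}[{Ruijsenaars \cite[Theorem A.2]{R}}]\label{even}
$R_n(-x_1,\dots,-x_N)=R_n(x_1,\dots,x_N)$.
\end{lem}

\begin{proof}
We give the usual argument by residues.
Passing to complements, the claim is that $G=R_n-R_{N-n}$ vanishes.
This is clear for $N\le1$, and we use induction on $N$.

The function $G$ has at most simple poles along the hyperplanes $x_j=x_i$ and
$x_j=x_i+\e_+$, and no others.
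A symmetric function cannot have a simple pole along $x_j=x_i$.
Only the terms with $1\in I$ and $2\notin I$ have a pole along $x_2=x_1+\e_+$.
On this hyperplane $S(x_j-x_2)=S(x_1-x_j)$, so every $j\ge3$ contributes a
factor $S(x_1-x_j)$, whether or not it lies in $I$. Thus
\[
(x_1-x_2+\e_+)R_n\Big|_{x_2=x_1+\e_+}
=-\frac{\e_1\e_2}{\e_+}\prod_{j\ge3}S(x_1-x_j)\cdot R_{n-1}(x_3,\dots,x_N).
\]
Since $(n-1)+(N-n-1)=N-2$, the residues of $R_n$ and $R_{N-n}$ agree by
induction.
By symmetry $G$ has no poles at all, so it is a polynomial.
As $S(\infty)=1$, we have $G(yx_1,\dots,yx_N)\to\binom Nn-\binom N{N-n}=0$ when
$y\to\infty$. Hence $G=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Skew diagrams}
\label{sec:skew}

In this section we fix $r,s,n\ge1$.

\subsection{Vertices}
\label{subsec:vert}

\begin{defn}
A \emph{skew diagram of type $(r,s)$} is the region $D$ enclosed by two lattice
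paths which have the same endpoints and are otherwise disjoint, where the lower
path has $2r$ sides directed south, east, \dots, south, east, and the upper
path has $2s$ sides directed east, south, \dots, east, south.
It is \emph{wide} if any two parallel sides lie on lines at distance greater
than $n$.
\end{defn}

Such a diagram has $r$ convex south-west corners $P_k$, $s$ convex north-east
corners $Q_l$, and $r+s$ other vertices $O_f$.
Along the boundary, every second vertex is one of the $O_f$.
The figure shows the case $r=s=2$, with a lower subset shaded.

\begin{center}
\begin{tikzpicture}[scale=0.6]
\fill[gray!50] (0,2)--(0.6,2)--(0.6,2.3)--(0.3,2.3)--(0.3,2.6)--(0,2.6)--cycle;
\fill[gray!50] (3,0) rectangle (3.6,0.3);
\draw[thick] (0,2)--(0,6)--(5,6)--(5,4)--(8,4)--(8,0)--(3,0)--(3,2)--cycle;
\node[below left] at (0,2) {$P_1$};  \node[below left] at (3,0) {$P_2$};
\node[above right] at (5,6) {$Q_1$}; \node[above right] at (8,4) {$Q_2$};
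\node[above left] at (0,6) {$O_1$};  \node[above right] at (5,4) {$O_2$};
\node[below right] at (8,0) {$O_3$}; \node[below left] at (3,2) {$O_4$};
\node at (4,3) {$D$};
\end{tikzpicture}
\end{center}

We also regard $D$ as a set of boxes.
Its rows have the form $\{(i,j)\mid\mu_j\le i<\lambda_j\}$, with $\mu_j$ and
$\lambda_j$ weakly decreasing in $j$.
In particular, if $p\le p'\le p''$ and $p,p''\in D$, then $p'\in D$.
The \emph{parameters of $D$} are
\[
a_k=x(P_k),\qquad b_l=x(Q_l),\qquad c_f=x(O_f).
\]
For $I\subset D$ we write $\chi_I=\sum_{p\in I}e^{x(p)}$.
At the parameters of $D$,
\begin{equation}\label{corner}
\Lambda\chi_D^\vee=(A+B-C)^\vee .
\end{equation}
Indeed, a box $(i,j)$ contributes $(1-t_1)(1-t_2)t_1^it_2^j$ to the left side.
This is the sum of $e^{-x(v)}$ over its four vertices $v$, with sign $+$ at the
south-west and north-east vertices and sign $-$ at the other two.
Summing over the boxes leaves $+1$ at each $P_k$ and $Q_l$, $-1$ at each $O_f$,
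and $0$ at all other lattice points.

\begin{lem}\label{lower}
If $D$ is wide, then $\vec Y\mapsto\bigsqcup_k(P_k+Y_k)$ is a bijection from the
$r$-tuples with $|\vec Y|=n$ to the lower subsets of $D$ with $n$ boxes.
\end{lem}

\begin{proof}
The lines through the sides of $D$ cut it into rectangles whose sides are longer
than $n$.
Hence the squares $P_k+\{0,\dots,n-1\}^2$ lie in $D$ and are disjoint.
Each is a lower subset of $D$, because its left and bottom edges lie on the
lower path.
So the map is well defined and injective.
Conversely, let $I$ be a lower subset with $n$ boxes, and let $p\in I$.
The minimal boxes of $D$ are the $P_k$, so $p\ge P_k$ for some $k$.
Then $I$ contains the rectangle $\{p'\mid P_k\le p'\le p\}$, and therefore $p$
lies in the square at $P_k$.
Thus $I$ is a union of lower subsets of the squares.
\end{proof}

\subsection{Evaluation of subset sums}
Some terms of $R_n$ have the form $0/0$ at the point $(x(p))_{p\in D}$, so we
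approach this point along a line.
For a new variable $\tau$, put $x_\tau(i,j)=-i\e_1-j(\e_2+\tau)$.

\begin{prop}\label{eval}
Let $D$ be wide, with parameters $(\va;\vb;\vc)$.
Then every term of $F_n$ is regular at these parameters, and
\[
\lim_{\tau\to0}R_n\bigl((x_\tau(p))_{p\in D}\bigr)=F_n(\va;\vb;\vc).
\]
\end{prop}

\begin{proof}
The term of $R_n$ indexed by $I\subset D$ is
\[
w_I(\tau)=\prod_{p\in I,\ p'\in D\setminus I}S\bigl(x_\tau(p-p')\bigr).
\]
Each factor is a well defined element of $K(\tau)$.
It is identically zero if $p-p'=(1,0)$.
At $\tau=0$ it has a simple zero if $p-p'=(0,1)$, and a simple pole if
$p-p'=(1,1)$.
In all other cases it is finite and non-zero at $\tau=0$.

Hence $w_I=0$ unless $I$ meets each row of $D$ in an initial segment
$\mu_j\le i<\nu_j$, where $\mu_j\le\nu_j\le\lambda_j$.
Assume this, and consider two consecutive rows $j$ and $j+1$.
A box $p'=(i,j)\in D\setminus I$ with $p'+(0,1)\in I$ occurs exactly for
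$\nu_j\le i<\nu_{j+1}$, and one with $p'+(1,1)\in I$ occurs exactly for
$\nu_j\le i<\nu_{j+1}-1$.
So these rows give one more zero than poles if $\nu_{j+1}>\nu_j$, and neither
zeros nor poles otherwise.
It follows that $w_I(\tau)\to0$ unless $\nu_j$ is weakly decreasing, that is,
unless $I$ is a lower subset.

If $I$ is a lower subset, we may put $\tau=0$ in each factor.
Let $\vec Y$ correspond to $I$ by Lemma \ref{lower}.
At the parameters of $D$ we have $\chi_I=V$, so \eqref{corner} gives
\[
w_I(0)=\Eu\bigl(-\Lambda\chi_I(\chi_D-\chi_I)^\vee\bigr)
=\Eu\bigl(V(C-A-B)^\vee+\Lambda VV^\vee\bigr).
\]
It remains to see that this is the value of the rational function
$\Eu(E_{\vec Y})$.
A weight of negative multiplicity in $E_{\vec Y}$ is either a non-zero form in
$\e_1,\e_2$ alone, or one of
\[
a_k-a_{k'}+x(i,j)\quad(k\ne k'),\qquad a_k-b_l+x(i,j),
\]
with $|i|,|j|\le n$.
Distinct vertices of $D$ differ by more than $n$ in some coordinate, so none of
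these weights becomes $0$.
By \S\ref{subsec:char}, the substitution commutes with $\Eu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The wall-crossing formula}
\label{sec:wall}

\subsection{The balanced case}

\begin{prop}\label{balanced}
For all $r,s\ge1$, we have $F(-\vb;-\va;-\vc)=F(\va;\vb;\vc)$ on the hyperplane
$\delta=0$.
\end{prop}

\begin{proof}
Fix $n\ge1$, and let $D$ be a wide diagram of type $(r,s)$ with parameters
$(\va;\vb;\vc)$.
The rotated region $-D$ is a wide diagram of type $(s,r)$ with parameters
$(-\vb;-\va;-\vc)$.
Its boxes are $-p-(1,1)$ for $p\in D$.
By Lemma \ref{even} and translation invariance, the subset sums in Proposition
\ref{eval} for $D$ and $-D$ are equal. Therefore
\begin{equation}\label{atD}
F_n(-\vb;-\va;-\vc)=F_n(\va;\vb;\vc)
\end{equation}
at the parameters of every wide diagram.
It suffices to show that these parameters are Zariski dense in the hyperplane
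$H=\{\delta=0\}\subset K^{2(r+s)}$.

Going around the boundary of $D$, write the vertices $P_k,Q_l$ as $(i_h,j_h)$
and the vertices between them as $(i_h,j_{h+1})$, where $h\in\Z/(r+s)$.
Put $\xi_h=-i_h\e_1$ and $\eta_h=-j_h\e_2$.
The parameters of $D$ are the image of $(\xi,\eta)$ under the linear map
\[
\varphi\colon K^{2(r+s)}\to H,\qquad
(\xi,\eta)\mapsto\bigl((\xi_h+\eta_h)_h;\ (\xi_h+\eta_{h+1})_h\bigr),
\]
where the first group of coordinates is $(\va,\vb)$ and the second is $\vc$.
The kernel of $\varphi$ is the line on which all $\eta_h$ and $-\xi_h$ are
equal. Hence $\varphi$ is surjective.

Choose one diagram of type $(r,s)$ in which the $i_h$ are distinct and the $j_h$
are distinct.
For example, cut small staircases from the south-west and north-east corners of
a large square.
Given $L\ge1$, dilate it by the factor $L+n+1$, and then add to each $i_h$ and
each $j_h$ an arbitrary element of $\{0,\dots,L\}$.
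This preserves the order of the $i_h$ and of the $j_h$, and leaves gaps greater
than $n$.
So the result is a wide diagram of type $(r,s)$.
The points $(\xi,\eta)$ obtained in this way form a grid with $L+1$ values in
each coordinate.
A polynomial of degree at most $L$ which vanishes on such a grid is zero.
Since $L$ is arbitrary and $\varphi$ is surjective, the density follows.
\end{proof}

\subsection{Computation of a limit}

\begin{lem}\label{limit}
Let $z$ be a new variable, $\va'=(\va,z)$ and $\vc'=(\vc,z-\e_1)$.
Then, coefficientwise in $q$,
\begin{align*}
\lim_{z\to\infty}F(-\vb;-\va';-\vc')&=F(-\vb;-\va;-\vc),\\
\lim_{z\to\infty}F(\va';\vb;\vc')&=(1-q)^{-\e_+/\e_2}F(\va;\vb;\vc).
\end{align*}
\end{lem}

\begin{proof}
In the first line both sums run over $s$-tuples, and the new parameters add
$e^z(t_1^{-1}-1)V$ to each character. So \eqref{rank0} applies.

In the second line the sum runs over pairs $(\vec Y,Y)$, where $Y$ is one more
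Young diagram.
With $U=\sum_{p\in Y}e^{x(p)}$, the character in \eqref{F} is
\[
(V+e^zU)\bigl((C-A-B)^\vee+e^{-z}(t_1-1)+\Lambda(V+e^zU)^\vee\bigr).
\]
The coefficients of $e^z$ and $e^{-z}$ have rank $0$, because $C-A-B$, $t_1-1$
and $\Lambda$ have rank $0$.
The part independent of $z$ is $E_{\vec Y}+X_Y$, where
\[
X_Y=t_1U-(U-\Lambda UU^\vee).
\]
By \eqref{nozero} with $r=1$, the weight $0$ has multiplicity $1$ in $X_Y$ if
$(1,0)\in Y$, and multiplicity $0$ otherwise.
By \eqref{rank0} the limit is $F(\va;\vb;\vc)\sum_Yq^{|Y|}\Eu(X_Y)$, and only
the columns $Y=\{(0,j)\mid0\le j<d\}$ contribute.
For such a column $(1-t_2)U^\vee=1-t_2^d$, so
\[
X_Y=(t_1-1)t_2^dU=(t_1-1)(t_2+\dots+t_2^d).
\]
The binomial series now gives
\[
\sum_Yq^{|Y|}\Eu(X_Y)=\sum_{d\ge0}q^d\prod_{j=1}^d\frac{\e_1+j\e_2}{j\e_2}
=(1-q)^{-\e_+/\e_2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{trans} and \ref{main}}

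We show by induction on $h\ge0$ that \eqref{transeq} holds on the hyperplane
$\delta=-h\e_1$ for all $r,s\ge1$.
We regard this equation as a condition on $\vc$, so that $\va$ and $\vb$ remain
independent variables.
The case $h=0$ is Proposition \ref{balanced}.

Suppose that $\delta=-(h+1)\e_1$.
For the parameters $(\va';\vb;\vc')$ of Lemma \ref{limit}, the quantity $\delta$
is replaced by $\delta+\e_1=-h\e_1$.
The induction hypothesis for $(r+1,s)$ gives
\[
F(-\vb;-\va';-\vc')=(1-q)^{\e_+\delta/(\e_1\e_2)+\e_+/\e_2}F(\va';\vb;\vc').
\]
Letting $z\to\infty$, we obtain \eqref{transeq} for $(\va;\vb;\vc)$.
This completes the induction.

The coefficient of $q^n$ in the difference of the two sides of \eqref{transeq}
is a polynomial in $\vc$ over $K(\va,\vb)$.
It vanishes on infinitely many parallel hyperplanes, so it is zero.
This proves Theorem \ref{trans}.

Finally, specialize as in Lemma \ref{special} and replace $q$ by $(-1)^rq$.
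We get
\[
\sum_{n\ge0}\beta_nq^n=(1-(-1)^rq)^{u_r}\sum_{n\ge0}\alpha_nq^n,
\]
which is Theorem \ref{main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
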